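\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\df}{\mathrm{d}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\exc}{\operatorname{exc}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\Sol}{\mathcal{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

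\title[Entire minimal graphs in Killing submersions]{Existence and non-existence of entire minimal graphs in 3-manifolds with a Killing vector field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a Killing submersion with fibers of infinite length over a non-compact surface. Del Prete, Manzano and Nelli asked whether it always has an entire minimal graph, and Manzano had conjectured that it does if the base is simply connected. We show that the answer is negative, even for metrics on $\R^3$ with a unit Killing field that are arbitrarily close to the Euclidean one. In contrast, if the Killing field is unitary and the base is a complete plane with curvature $K\geq0$ or $K\leq-k^2<0$, then an entire minimal graph exists for every bundle curvature. We also prove that, in every dimension, every smooth function on Lorentz--Minkowski space is the mean curvature of an entire spacelike graph, for which one point and the tangent hyperplane at that point can be prescribed.
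\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to decide whether a Killing submersion over a non-compact surface must contain an entire minimal graph. Entire minimal graphs have been studied mostly in homogeneous spaces. They are planes in $\R^3$ by Bernstein's theorem, they were classified in $\mathrm{Nil}_3$ by Fern\'andez and Mira~\cite{FM}, and a large family was recently found in $\mathrm{Sol}_3$ by Del Prete, Manzano and Santiago~\cite{DMS}. In these spaces the symmetries provide a first example. When there is only one Killing field, the existence of a single entire minimal graph is already in question.

Recall that a Killing submersion is a Riemannian submersion $\pi:\E\to M$ from an oriented $3$-manifold onto an oriented surface, whose fibers are the orbits of a Killing field without zeros. We always assume that the fibers have infinite length. If $M$ is simply connected and non-compact, then $\E$ is determined by $M$, the length $\mu>0$ of the Killing field and the bundle curvature $\tau$, and these data are arbitrary~\cite{LerMan}. An \emph{entire graph} is a smooth global section of $\pi$. Following~\cite{DMN}, we call $g=\mu^2\df s_M^2$ the \emph{$\mu$-metric}.

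Lerma and Manzano~\cite{LerMan} found entire minimal graphs when $M$ is compact. As a step in their extension of the Jenkins--Serrin theorem~\cite{JS}, Del Prete, Manzano and Nelli obtained minimal sections over every relatively compact domain, and left open the existence of a global one~\cite[\S2.1]{DMN}. Del Prete~\cite{DP} solved the Dirichlet problem over some unbounded domains. By a duality going back to Calabi~\cite{Calabi,LeeMan,DLM}, the question over a simply connected base amounts to finding an entire spacelike graph with mean curvature $\tau$ in a static spacetime. In this form it was posed by Manzano~\cite[Question~6.1]{Man}, who conjectured an affirmative answer.

The problem has remained open even over the Euclidean plane with $\mu\equiv1$, where the spacetime is $\mathbb L^3$. Del Prete, Lee and Manzano~\cite{DLM} solved it when the mean curvature and its gradient are bounded. Other existence results in $\mathbb L^{n+1}$ assume that the mean curvature is constant~\cite{Treibergs}, that it satisfies global integrability conditions, as in Born--Infeld theory~\cite{Haarala,BI,BIMM}, or that it is positive and satisfies monotonicity and barrier conditions~\cite{CIM}.

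We show that the answer depends on the base.
\begin{enumerate}[label=(\arabic*)]
\item The conjecture is false. There are metrics $e^{2w}|\df x|^2+(\df z-\zeta)^2$ on $\R^2\times\R$ with no entire minimal graph, where the function $w$ and the $1$-form $\zeta$ on $\R^2$ are arbitrarily small in $\mathcal C^k$ and tend to zero at infinity with all their derivatives (Theorem~\ref{thm:counterexample}).
\item Over a flat base it is true without any assumption, and in every dimension. Every smooth function on $\mathbb L^{n+1}$, possibly depending on time, is the mean curvature of an entire spacelike graph through any given point and tangent there to any given spacelike hyperplane (Theorem~\ref{thm:minkowski}).
\item It is true for every $\tau$ if $M$ is simply connected and the $\mu$-metric is complete with curvature $K\geq0$ or $K\leq-k^2<0$. With no condition on the curvature, there are \emph{complete} minimal graphs over arbitrarily large domains, provided that both metrics on $M$ are complete (Theorem~\ref{thm:existence}).
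\end{enumerate}

A sequence of minimal graphs over an exhaustion of $M$ can degenerate along divergence lines~\cite{Mazet,DMN}, which become light rays in the dual picture. The existence results come from choosing boundary values that prevent these lines. We do so by topological arguments and, in negative curvature, by barriers modeled on the ideal polygons of Collin and Rosenberg~\cite{CR} and G\'alvez and Rosenberg~\cite{GR}.

The counterexample is built from small perturbations of $\R^3$ supported over widely separated annuli. Between two consecutive annuli, any solution is almost affine, so it has a slope in the closed unit disk. We prove that the bundle curvature can be chosen to transform this slope, up to a small error, by any prescribed Hamiltonian flow of the hyperbolic plane with smooth Hamiltonian on the closed disk. With the help of small changes in the metric of the base, we then force every solution to become vertical somewhere.

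Section~\ref{sec:prelim} recalls the duality and the theory of weak solutions. The existence theorems are proved in Section~\ref{sec:existence}. Section~\ref{sec:slopes} studies how compactly supported perturbations of $\R^3$ act on slopes, and Section~\ref{sec:counter} contains the counterexample. These two sections do not depend on Section~\ref{sec:existence}. We close with some comments in Section~\ref{sec:remarks}.

\section{Preliminaries on the dual equation}\label{sec:prelim}

\subsection{The flux potential}
Assume that $M$ is simply connected and non-compact. Then $\E=M\times\R$ with the metric $\df s_M^2+\mu^2(\df z-\zeta)^2$, where $\zeta$ is a $1$-form on $M$ with $\df\zeta=\frac{2\tau}{\mu}\df A_M$. Given a function $u$, put $W=(1+\mu^2\|\df u-\zeta\|_M^2)^{1/2}$. By~\cite[Lemma~2.6]{DMN}, the graph of $u$ is minimal if and only if the right-hand side of
\begin{equation}\label{eqn:duality}
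\df v=\frac{\mu^2}{W}*(\df u-\zeta)
\end{equation}
is closed. Its primitive $v$ is the \emph{flux potential}. From now on, gradients, divergences and distances refer to the $\mu$-metric $g$. We have $|\nabla v|^2=1-W^{-2}$ and $\df u=\zeta-\mu^{-2}W*\df v$. This last form is closed if and only if
\begin{equation}\label{eqn:dual}
\Div\left(\frac{\alpha\,\nabla v}{\sqrt{1-|\nabla v|^2}}\right)=f,\qquad|\nabla v|<1,
\end{equation}
with $\alpha=\mu^{-2}$ and $f=2\tau\mu^{-3}$. Thus \emph{$\E$ has an entire minimal graph if and only if~\eqref{eqn:dual} has a smooth solution on $M$}. Equation~\eqref{eqn:dual} says that the graph of $v$ is spacelike with mean curvature $\tau$ in $(M\times\R,\df s_M^2-\mu^{-2}\df t^2)$, see~\cite{DLM}.

We will also consider~\eqref{eqn:dual} in Euclidean $\R^n$ with $\alpha=1$, where it describes graphs with mean curvature $f/n$ in $\mathbb L^{n+1}$.

\subsection{Weak solutions}
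Assume that $g$ is complete and $f$ is continuous, and let $\Lip$ be the set of $1$-Lipschitz functions on $(M,g)$. For a relatively compact open set $\Omega$, define
\[J(v)=\int_\Omega\Big(fv-\alpha\sqrt{1-|\nabla v|^2}\Big).\]
This functional is lower semicontinuous under uniform convergence, and its integrand is strictly convex in $\nabla v$. Hence, given $\varphi\in\Lip$, it has a unique minimizer $S_\Omega\varphi$ among the functions in $\Lip$ that agree with $\varphi$ outside $\Omega$. We say that $v$ is a \emph{weak solution in $\Omega$} if $S_\Omega v=v$, and an \emph{entire weak solution} if this holds for all $\Omega$. Smooth solutions are weak solutions by convexity. The next lemma adapts arguments of~\cite[\S1]{BS}.

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}[label=\emph{(\alph*)}]
\item $\sup_\Omega(S_\Omega\varphi-S_\Omega\psi)\leq\max_{\partial\Omega}(\varphi-\psi)$.
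\item Let $v_k$ be weak solutions in $\Omega$ for data $(e^{2w_k}g,\alpha,f_k)$. If $w_k\to0$, $f_k\to f$ and $v_k\to v$ locally uniformly, then $v$ is a weak solution in $\Omega$ for $(g,\alpha,f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $c$ be the right-hand side and let $\chi=(S_\Omega\varphi-S_\Omega\psi-c)^+$ in $\Omega$, extended by zero. The competitors $S_\Omega\varphi-\chi$ and $S_\Omega\psi+\chi$ have the same total value of $J$ as the two minimizers, so $\chi=0$ by uniqueness.

(b) Let $v'=S_\Omega v$ and $c>0$. Choose constants $\lambda_k\to1$ such that $\psi_k=\lambda_kv'-c$ satisfies the $k$-th gradient constraint in $\Omega$. For large $k$ we have $\psi_k<v_k$ near $\partial\Omega$. Comparing $v_k$ with $\max\{v_k,\psi_k\}$, we get $J_k(\min\{v_k,\psi_k\})\leq J_k(\psi_k)$. In the limit, $J(\min\{v,v'-c\})\leq J(v'-c)$, so $v\geq v'-c$ by uniqueness. Likewise $v\leq v'+c$, and $c$ is arbitrary.
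\end{proof}

A \emph{light segment} of $v\in\Lip$ is a unit-speed geodesic arc $\gamma$ such that $v(\gamma(t))-t$ is constant. It is a \emph{light line} if it is defined on all of $\R$. A light line is a \emph{line}, that is, a complete geodesic which minimizes the distance between any two of its points. We will use the regularity theory of Bartnik and Simon~\cite[\S\S3--4]{BS} in $\mathbb L^{n+1}$, and of Bartnik~\cite{Bartnik} in general spacetimes, in the following form.

\begin{theorem}[\cite{BS,Bartnik}]\label{thm:regularity}
Let $v$ be a weak solution in $\Omega$ for smooth data.
\begin{enumerate}[label=\emph{(\alph*)}]
\item Each light segment in $\Omega$ extends as a light segment, in both directions, until it reaches $\partial\Omega$. Near any point of $\Omega$ not on a light segment, $v$ is a smooth solution of~\eqref{eqn:dual}.
\item If $v$ is the locally uniform limit of smooth solutions whose data converge smoothly, then the convergence is smooth away from the light segments of $v$.
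\end{enumerate}
In $\mathbb L^{n+1}$ the same holds for $f(x)=nH(x,v(x))$, with the smooth function $H$ as datum.
\end{theorem}

In particular, an entire weak solution is a smooth solution unless it has a light line. Also, $S_\Omega(\lambda\varphi)$ is smooth in $\Omega$ whenever $\varphi\in\Lip$ and $0\leq\lambda<1$.

\section{Existence of entire graphs}\label{sec:existence}

\subsection{The flat case}
We write $B_r$ for the open ball of radius $r$ about the origin of $\R^n$.

\begin{theorem}\label{thm:minkowski}
Let $n\geq2$ and $H\in\mathcal C^\infty(\R^n\times\R)$. For all $x_0\in\R^n$, $t_0\in\R$ and $b\in\R^n$ with $|b|<1$, there exists $v\in\mathcal C^\infty(\R^n)$ with $|\nabla v|<1$ such that
\[\Div\left(\frac{\nabla v}{\sqrt{1-|\nabla v|^2}}\right)=nH(x,v),\qquad v(x_0)=t_0,\qquad\nabla v(x_0)=b.\]
\end{theorem}

\begin{proof}
We can assume that $x_0=0$ and $t_0=0$. Let $m_r(v)$ be the mean value of $\nabla v$ over $B_r$, which is continuous under uniform convergence of $v$. If $v\in\Lip$ has a light line $\gamma$, then
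\[v(\gamma(T))-|x-\gamma(T)|\leq v(x)\leq v(\gamma(-T))+|x-\gamma(-T)|.\]
Letting $T\to\infty$, we see that $v$ is affine with $|\nabla v|=1$. Therefore, an entire weak solution with $|m_r(v)|<1$ for some $r$ is smooth.

We first prescribe $m_\rho(v)$ for a fixed $\rho>0$. Let $R>\rho$, and consider the compact convex set of pairs $(\varphi,a)$, where $\varphi$ is $1$-Lipschitz on $\overline B_R$, $\varphi(0)=0$ and $a\in\overline B_1$. Let $v=S_{B_R}(a\cdot x)$ for the datum $f(x)=nH(x,\varphi(x))$, and let $\Pi$ be the nearest point projection onto $\overline B_1$. The map
\[(\varphi,a)\longmapsto\big(v-v(0),\ \Pi(a+b-m_\rho(v))\big)\]
is continuous by Lemma~\ref{lem:basic}, so it has a fixed point by Schauder's theorem. If $|a|=1$ at this point, then all chords of $B_R$ with direction $a$ are light segments. This gives $v=a\cdot x$ and $a=\Pi(b)=b$, which is absurd. Hence $|a|<1$, and consequently $m_\rho(v)=b$. Letting $R\to\infty$ along a subsequence, we get an entire weak solution $v^\rho$ for $f=nH(x,v^\rho)$ with $v^\rho(0)=0$ and $m_\rho(v^\rho)=b$. It is smooth by the first paragraph.

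We claim that for each $\delta\in(0,1-|b|)$ there is $r_0>0$ such that $|m_r(v^\rho)-b|<\delta$ whenever $\rho\leq r\leq r_0$. Otherwise, by continuity in $r$, there are $\rho_k\leq r_k\to0$ with $|m_{r_k}(v^{\rho_k})-b|=\delta$. The functions $v_k(x)=v^{\rho_k}(r_kx)/r_k$ solve the equation with data $r_kH(r_k\,\cdot)\to0$. A subsequence converges to an entire weak solution $v_\infty$ for $f=0$ with $|m_1(v_\infty)-b|=\delta$. Thus $v_\infty$ is smooth, and it is affine by the theorem of Calabi, Cheng and Yau~\cite{Calabi,CY}. The convergence is smooth by Theorem~\ref{thm:regularity}, so $m_{\rho_k/r_k}(v_k)=b$ gives $\nabla v_\infty\equiv b$. This contradiction proves the claim.

Finally, let $v$ be a subsequential limit of $v^\rho$ as $\rho\to0$. The claim shows that $m_r(v)\to b$ as $r\to0$. Hence $v$ is a smooth solution and $\nabla v(0)=b$.
\end{proof}

The case $n=2$ and the duality~\eqref{eqn:duality} give the following.

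\begin{corollary}\label{coro:flat}
In any Killing submersion over the Euclidean plane with $\mu\equiv1$, every non-vertical tangent plane is tangent to an entire minimal graph.
\end{corollary}

\subsection{General bases}
Fix $o\in M$. The \emph{excess} of a line $\gamma$ is the monotone limit
\[\exc(\gamma)=\lim_{T\to\infty}\big(d(o,\gamma(T))+d(o,\gamma(-T))-2T\big)\in[0,2d(o,\gamma)].\]

\begin{theorem}\label{thm:existence}
Let $\pi:\E\to M$ be a Killing submersion over a simply connected non-compact surface whose $\mu$-metric is complete. The bundle curvature is arbitrary.
\begin{enumerate}[label=\emph{(\alph*)}]
\item If the lines of the $\mu$-metric have uniformly bounded excess, then there is an entire minimal graph. This is the case if the $\mu$-metric has curvature $K\geq0$.
\item If the $\mu$-metric has curvature $K\leq-k^2<0$, then there is an entire minimal graph.
\item If $\df s_M^2$ is also complete, then every compact subset of $M$ lies in the domain of a complete minimal graph.
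\end{enumerate}
\end{theorem}

For $v\in\Lip$ and $R>0$, define
\[G_R(v)=\min\{d(o,p)+d(o,q)+v(p)-v(q):d(o,p)\geq R,\ d(o,q)\geq R\}.\]
The minimum is attained when $d(o,p)=d(o,q)=R$, so $G_R$ is continuous in $v$. It is nondecreasing in $R$, and we put $\gap(v)=\sup_RG_R(v)\in[0,\infty]$. Two functions whose difference is constant outside a compact set have the same gap. Moreover, $\gap(-v)=\gap(v)$, $\gap(0)=\infty$, and
\begin{equation}\label{eqn:gap}
\gap(v)\leq\exc(\gamma)\quad\text{for every light line }\gamma\text{ of }v.
\end{equation}
The next result rests on the cohomological proof of the Borsuk--Ulam theorem.

\begin{proposition}\label{prop:gap}
For every $C>0$ there is an entire weak solution with $\gap(v)>C$.
\end{proposition}

\begin{proof}
The set $A=\{v\in\Lip:v(o)=0\}$ is convex and compact for locally uniform convergence. The subset $B=\{v\in A:\gap(v)\leq C\}$ is compact, and $v\mapsto-v$ acts freely on it. Assume by contradiction that all entire weak solutions in $A$ belong to $B$.

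Take an exhaustion $\{\Omega_k\}$ of $M$, and define continuous maps $S_k:A\to A$ by $S_kv=S_{\Omega_k}v-(S_{\Omega_k}v)(o)$. By Lemma~\ref{lem:basic}, every accumulation point of a sequence $S_kv_k$ is an entire weak solution. Hence $B\neq\emptyset$, and any neighborhood $U$ of $B$ contains $S_k(A)$ for large $k$. If $v\in B$, then the segment from $v$ to $S_kv$ lies in $B$, because the gap is constant along it. So the inclusion $B\to U$ is homotopic to $S_k|_B$, which factors through the contractible set $A$. As $U$ is arbitrary, the continuity of \v Cech cohomology shows that $B$ has the $\Z_2$-cohomology of a point.

Let $\omega\in\check H^1(B/\pm;\Z_2)$ be the class of the double cover $B\to B/\pm$. By the Gysin sequence, multiplication by $\omega$ is injective, so all powers of $\omega$ are nonzero. However, $B/\pm$ is covered by finitely many open sets over which the cover is trivial, so $\omega$ is nilpotent. This is a contradiction.
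\end{proof}

\begin{proof}[Proof of items (a) and (c) of Theorem~\ref{thm:existence}]
If $C$ bounds the excess of all lines, then the weak solution in Proposition~\ref{prop:gap} has no light lines by~\eqref{eqn:gap}, so it is smooth. If $K\geq0$, then the splitting theorem says that either there are no lines or $g$ is Euclidean, in which case all lines have zero excess. This proves (a).

As for (c), fix $R>0$ and take an entire weak solution $v$ with $\gap(v)>2R$. No light line of $v$ meets the ball $B(o,R)$. Exhaust $M$ by disks $\Omega_k$, and choose $\lambda_k\nearrow1$ so fast that the smooth solutions $S_{\Omega_k}(\lambda_kv)$ converge to $v$, using Lemma~\ref{lem:basic}(a). They are the flux potentials of minimal graphs $u_k$ over $\Omega_k$, normalized by $u_k(o)=0$, and these converge smoothly on $B(o,R)$ by Theorem~\ref{thm:regularity}.

The graphs have uniformly bounded curvature over compact subsets of $M$ by~\cite[Lemma~3.1]{DMN}, and $\E$ is complete. Hence a subsequence converges, as pointed surfaces based at $(o,0)$, to a complete connected minimal surface $\Sigma$. Its angle function is a non-negative Jacobi function which is positive at the base point, so it is positive everywhere. Moreover, $\pi|_\Sigma$ is injective, for two sheets of $\Sigma$ over the same point would produce two sheets of the graph of $u_k$. Thus $\Sigma$ is a complete graph whose domain contains $B(o,R)$.
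\end{proof}

\subsection{Bases of negative curvature}
Assume that $g$ has curvature $K\leq-k^2<0$. We adapt the extension of ideal Scherk polygons in~\cite{CR,GR} to build barriers that do not depend on $\tau$.

For an ideal point $p$, let $b_p$ be the Busemann function that vanishes at $o$ and decreases towards $p$. For $p\neq q$, put $L(p,q)=\min(b_p+b_q)$. This minimum is attained exactly on the geodesic $pq$. The function $L$ is continuous, and tends to $-\infty$ as $p\to q$.

Consider a finite set $V$ of ideal points, labeled alternately as \emph{sources} and \emph{sinks}, and a function $c:V\to\R$. The \emph{slack} of a source $p$ and a sink $q$ is
\[\sigma(p,q)=L(p,q)+c(p)-c(q).\]
We say that $(V,c)$ is \emph{balanced} if the slack is zero for adjacent pairs and positive for all other pairs. If the geodesics $pq$ and $p^*q^*$ cross, then evaluating the four Busemann functions at the crossing point gives
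\begin{equation}\label{eqn:crossing}
\sigma(p,q)+\sigma(p^*,q^*)>\sigma(p,q^*)+\sigma(p^*,q).
\end{equation}

\begin{lemma}\label{lem:extension}
Let $(V,c)$ be balanced. For some arbitrarily small $\varepsilon>0$ there is a balanced pair $(V',c')$ such that $V'$ contains $V$, with the same labels, and the midpoints (as seen from $o$) of the arcs between consecutive points of $V$. Moreover, $c'=c$ on the sources of $V$ and $c'=c-\varepsilon$ on the sinks of $V$.
\end{lemma}

\begin{proof}
Consider each arc between a source $p$ and an adjacent sink $q$. Add its midpoint $q'$ as a sink, and add a source $p'$ between $q'$ and $q$ such that
\[L(p,q)+L(p',q')-L(p,q')-L(p',q)=\varepsilon.\]
This is possible because the left-hand side tends to $-\infty$ as $p'\to q'$ and to $+\infty$ as $p'\to q$. Put $c'(q')=c'(p)+L(p,q')$ and $c'(p')=c'(q)-L(p',q)$. Then the three adjacent pairs in this arc have zero slack.

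Along some sequence $\varepsilon\to0$, each $p'$ converges to a point strictly between $q'$ and $q$. So it suffices to check that the other slacks are positive when $\varepsilon=0$. This is known for pairs that are not adjacent in $V$, while adjacent pairs of $V$ get slack exactly $\varepsilon$ and need no checking. If $q'$ is a new sink and $p^*\neq p,p'$ is a source, then $p^*q'$ crosses $pq$, and~\eqref{eqn:crossing} gives $\sigma(p^*,q')>\sigma(p^*,q)$. This settles the pairs made of an old source and a new sink. Pairs made of a new source and an old sink are symmetric. The same inequality then settles the pairs of two new points.
\end{proof}

\begin{proof}[Proof of item (b) of Theorem~\ref{thm:existence}]
Start with one source and one sink with zero slack, and iterate Lemma~\ref{lem:extension}, passing from $(V_n,c_n)$ to $(V_{n+1},c_{n+1})$ with parameter $\varepsilon_n$. Let $P_n$ be the ideal polygon with vertex set $V_n$. The vertices become dense, so each point of $M$ lies, for large $n$, in the compact set $Q_n=\{x\in P_n:d(x,\partial P_n)\geq1,\ d(o,x)\leq n\}$. With $p$ ranging over sources and $q$ over sinks, define
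\[v_n^+=\min_{p\in V_n}(c_n(p)+b_p),\qquad v_n^-=\max_{q\in V_n}(c_n(q)-b_q).\]
Since $(V_n,c_n)$ is balanced, $v_n^+>v_n^-$ off the sides of $P_n$. We can therefore choose the parameters so that $\delta_n=\sum_{j\geq n}\varepsilon_j$ tends to zero and $v_n^+-v_n^->\delta_n$ on $Q_n$.

Let $c=\lim c_n$, and define $v^+=\inf_p(c(p)+b_p)$ and $v^-=\sup_q(c(q)-b_q)$ using all of $\cup V_n$. All slacks are non-negative, so $v^-\leq v^+$ and both functions belong to $\Lip$. We claim that
\begin{enumerate}[label=(\roman*)]
\item $v^-<v^+$ on $M$;
\item $\liminf(v^+-v^-)=0$ along every geodesic ray.
\end{enumerate}
Let $x\in Q_n$ and let $p^*\notin V_n$ be a source. The ray from $x$ to $p^*$ meets a side $pq$ of $P_n$ at some point $y$, where
\[c(p^*)+b_{p^*}(y)\geq c(q)-b_q(y)=c_n(p)+b_p(y)-\delta_n.\]
Adding $d(x,y)$, we deduce that $v^+(x)\geq v_n^+(x)-\delta_n$. The same argument for sinks gives $v^-(x)\leq v_n^-(x)$, and (i) follows. Next, $v^+-v^-\leq\delta_n$ on $\partial P_n$. For all large $n$, a given ray either crosses $\partial P_n$ or ends at a vertex of $P_n$, and in the latter case its distance to $\partial P_n$ tends to zero. This gives (ii).

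For any $\Omega$ we have $v^-\leq S_\Omega v^-\leq v^+$. To see this at $x\in\Omega$, apply the Lipschitz condition along the ray from $x$ to each source or sink, up to a point of $\partial\Omega$. By exhaustion, there is an entire weak solution with $v^-\leq v\leq v^+$. If $\gamma$ were a light line of $v$, then
\[v^-(\gamma(0))\geq v^-(\gamma(T))-T\geq v(\gamma(0))-(v^+-v^-)(\gamma(T))\quad\text{for all }T>0,\]
so $v^-=v$ at $\gamma(0)$ by (ii). The other end of $\gamma$ gives $v^+=v$ at $\gamma(0)$, contradicting (i). Hence $v$ is smooth.
\end{proof}

\section{Compactly supported perturbations of Euclidean space}\label{sec:slopes}

We now consider the metrics $e^{2w}|\df x|^2+(\df z-\zeta)^2$ on $\R^2\times\R$, for which $\mu\equiv1$ and $g=e^{2w}|\df x|^2$. In the rest of the paper, norms, balls and differential operators are Euclidean, and $\R^2$ is identified with $\C$. If $\df\zeta=f\,\df x_1\wedge\df x_2$, then~\eqref{eqn:dual} reads
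\begin{equation}\label{eqn:plane}
\Div\left(\frac{\nabla v}{\sqrt{1-e^{-2w}|\nabla v|^2}}\right)=f.
\end{equation}

\begin{definition}
A \emph{block} is a smooth pair $\bb=(w,\zeta)$ with compact support in $\R^2-\{0\}$ such that $0\leq w\leq1$. It is \emph{$\delta$-small} if $|x|^j(|D^jw|+|D^j\zeta|)\leq\delta$ for all $0\leq j\leq1/\delta$. We denote by $\Sol(\bb)$ the compact set of entire weak solutions for $\bb$ with $v(0)=0$.
\end{definition}

Note that $\int f=0$ for every block. Let $\bb_\lambda$ be the block obtained by composing $w$ and the coefficients of $\zeta$ with $x\mapsto x/\lambda$. Its solutions are the functions $\lambda v(x/\lambda)$ with $v\in\Sol(\bb)$. We only add blocks supported in disjoint annuli, so $\delta$-smallness is preserved by both rescaling and addition.

\subsection{Inner and outer slopes}

\begin{lemma}\label{lem:flat}
If $v$ is a weak solution in $B_R$ and $w=f=0$ there, then $\nabla v$ is $(C/R)$-Lipschitz in $B_{R/2}$ for a universal constant $C$. In particular, the elements of $\Sol(0)$ are linear.
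\end{lemma}

\begin{proof}
Approximating $v$ by $S_{B_R}(\lambda v)$ with $\lambda\nearrow1$, we can assume that $v$ is smooth. Then $\nabla v$ is, up to a fixed rotation, the horizontal part of the unit normal of a minimal graph in $\R^3$. Hence $|D^2v|\leq CW|K|^{1/2}$, where $K$ is the Gauss curvature of that graph. Hopf's estimate~\cite{Hopf,FO} states that $|K|W^2\leq C/\rho^2$ at the center of any disk of radius $\rho$ in the domain.
\end{proof}

\begin{lemma}\label{lem:remove}
Let $\bb$ and $\cc$ be blocks such that $\bb$ is supported in $B_r$ and $\cc$ vanishes on $B_r$. For each $v\in\Sol(\bb+\cc)$ there is $\tilde v\in\Sol(\cc)$ with $|v-\tilde v|\leq30r$.
\end{lemma}

\begin{proof}
The distances $d$ and $\tilde d$ defined by $\bb+\cc$ and $\cc$ satisfy $\tilde d\leq d\leq\tilde d+6r$. So $\varphi(x)=\inf_y(v(y)+\tilde d(x,y))$ is $1$-Lipschitz for $\tilde d$, and $|v-\varphi|\leq6r$. Given $R>r$, let $\tilde v=S_{B_R}\varphi$ for the data $\cc$, and put $h=v-\tilde v$.

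Suppose that a truncation $\chi$ of $h$ vanishes outside $B_R$ and is constant on $B_r$. Replacing $v$ and $\tilde v$ with $v-\chi$ and $\tilde v+\chi$ exchanges their gradients on a set where the data agree. The total linear term does not change either, since $\int f=0$ for $\bb$. Hence the sum of the two functionals is unchanged, and $\chi=0$ by uniqueness.

Taking $\chi=\min\{(h-6r)^+,r\}$, we see that $h>7r$ cannot hold on all of $B_r$. Neither can $h<-7r$. The oscillation of $h$ on $B_r$ is at most $8r$, so $|h|\leq15r$ on $B_r$. Now $\chi=(h-15r)^+$ and its analogue from below give $|h|\leq15r$ everywhere. We conclude by subtracting $\tilde v(0)$ and letting $R\to\infty$.
\end{proof}

Taking $\cc=0$, we find that each $v\in\Sol(\bb)$ has a unique vector $a(v)$ with $|a(v)|\leq1$ and
\begin{equation}\label{eqn:asymptotic}
|v(x)-a(v)\cdot x|\leq30r\quad\text{for all }x\in\R^2.
\end{equation}
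(See~\cite{HY} for finer asymptotics of smooth maximal graphs over exterior domains.) It is convenient to record a gradient $a$ in the closed unit disk $\overline\D$ by the point $s\in\overline\D$ such that $a=2s/(1+|s|^2)$, which we call its \emph{slope}. This is the change from the Klein model to the Poincar\'e model, and it is the identity on $\partial\D$.

Let $s_\infty(v)$ and $s_0(v)$ be the slopes of $a(v)$ and $\nabla v(0)$. They are continuous on $\Sol(\bb)$ by~\eqref{eqn:asymptotic} and Lemma~\ref{lem:flat}. The \emph{transfer relation} of $\bb$ is the compact set
\[T(\bb)=\{(s_\infty(v),s_0(v)):v\in\Sol(\bb)\}\subset\overline\D\times\overline\D.\]

\begin{lemma}\label{lem:composition}
Let $\bb,\cc$ be blocks, $\lambda_k\to\infty$ and $v_k\in\Sol(\bb+\cc_{\lambda_k})$. Along a subsequence, $v_k\to v\in\Sol(\bb)$, $s_0(v_k)\to s_0(v)$ and $s_\infty(v_k)\to s$, where $(s,s_\infty(v))\in T(\cc)$. Consequently, for large $\lambda$, the set $T(\bb+\cc_\lambda)$ lies in any given neighborhood of
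\[\{(s,s'):(s,s'')\in T(\cc)\text{ and }(s'',s')\in T(\bb)\text{ for some }s''\}.\]
\end{lemma}

\begin{proof}
The three convergences follow from compactness and Lemmas~\ref{lem:basic} and~\ref{lem:flat}. Lemma~\ref{lem:remove} gives $\tilde v_k\in\Sol(\cc_{\lambda_k})$ with $|v_k-\tilde v_k|\leq30r$. Since $T$ is scale invariant, $(s_\infty(v_k),s_0(\tilde v_k))\in T(\cc)$. By Lemma~\ref{lem:flat}, a subsequence of $\tilde v_k$ converges to a linear function with slope $\lim s_0(\tilde v_k)$. This function is at bounded distance from $v$, so its slope is $s_\infty(v)$.
\end{proof}

\subsection{The effect of the metric of the base}

\begin{lemma}\label{lem:light}
Let $\bb=(w,\zeta)$ be a block and $v\in\Sol(\bb)$.
\begin{enumerate}[label=\emph{(\alph*)}]
\item Each light line of $v$ is a straight line contained in $\{w=0\}$ with unit direction vector $a(v)$.
\item If $v$ has no light lines, then $|a(v)|<1$ and $\nabla v\to a(v)$ at infinity.
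\item If $|a(v)|=1$, then $v-a(v)\cdot x$ is constant on the union of all straight lines with direction $a(v)$ contained in $\{w=0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bb$ be supported in $B_r$, and write $a=a(v)$.

(a) A light line $\gamma$ is proper, so its two ends are straight rays. By~\eqref{eqn:asymptotic}, $|a|=1$ and $\gamma'=a$ on both rays. For large $T$, the broken line from $\gamma(-T)$ to $\gamma(T)$ with vertex $2ria$ avoids $B_r$ and has length $a\cdot(\gamma(T)-\gamma(-T))+o(1)$. Since $\gamma$ minimizes length, $\int_\R(1-a\cdot\gamma')\leq0$. But $|\gamma'|=e^{-w}\leq1$, so $\gamma'=a$ and $w=0$ along $\gamma$.

(b) The function $v$ is smooth, so it is the flux potential of an entire minimal graph. Outside $B_r$ this is a minimal graph in $\R^3$. By a theorem of Bers~\cite{Bers}, the gradient of a minimal graph over the exterior of a disk has a finite limit at infinity. Thus $\nabla v$ has a limit of norm less than one, which must be $a$.

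(c) By (a) and (b), there is a light line $\gamma$, on which $v-a\cdot x$ is a constant $c$. Let $x$ lie on one of the lines in the statement. Follow that line until it is far from $B_r$, and then go straight to $\gamma(\pm T)$. This shows that $d(x,\gamma(\pm T))\leq\pm a\cdot(\gamma(\pm T)-x)+o(1)$ as $T\to\infty$. The Lipschitz condition now gives $v(x)=a\cdot x+c$.
\end{proof}

The next block detaches slopes from $\partial\D$, except in prescribed directions.

\begin{lemma}\label{lem:wall}
Let $F\subset\partial\D$ be closed with $F=-F$, and let $\delta>0$. There is a $\delta$-small block $(w,0)$, with $w=0$ unless $1<|x|<2$ and $x/|x|\notin F$, such that all $(s,s')\in T(w,0)$ satisfy
\[|s'-s|<\delta\qquad\text{and}\qquad s'\in\D\cup F.\]
\end{lemma}

\begin{proof}
Take a smooth $w_0\geq0$ which is positive exactly on $\{1<|x|<2,\ x/|x|\notin F\}$, and let $w=\varepsilon w_0$. As $\varepsilon\to0$, elements of $\Sol(w,0)$ subconverge to linear functions. Their inner and outer slopes have the same limit by Lemma~\ref{lem:flat} and~\eqref{eqn:asymptotic}, so the first property holds for small $\varepsilon$. If $|\nabla v(0)|=1$, then a light line passes through the origin. By Lemma~\ref{lem:light}(a), it is straight and its direction, which is $\nabla v(0)$, belongs to $F$.
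\end{proof}

\subsection{The effect of the bundle curvature}
Write $s=s_1+is_2$ and $q(s)=1-|s|^2$. It is essential that the following expansion is uniform up to $\partial\D$, where the equation degenerates.

\begin{proposition}\label{prop:first-order}
Let $m\geq1$ be odd and $c\in\C$. There is a block $(0,\zeta)$ such that, as $\varepsilon\to0^+$,
\[s'=s+\varepsilon\,c\,q(s)^2\,\overline s^{\,m-1}+o(\varepsilon)\quad\text{uniformly for }(s,s')\in T(0,\varepsilon\zeta).\]
\end{proposition}

\begin{proof}
In polar coordinates, let $f=-4\rho(r)\re(\overline ce^{im\theta})$, where $\rho\in\mathcal C_c^\infty(1,2)$ and $\int\rho=1$. Since $\int f=0$, there is a $1$-form $\zeta$ supported in $\{1<|x|<2\}$ with $\df\zeta=f\,\df x_1\wedge\df x_2$. Equivalently, $f=\Div Z$ for a compactly supported vector field $Z$.

Let $v\in\Sol(0,\varepsilon\zeta)$ and $a=a(v)$. If $|a|=1$, then $v$ is linear by Lemma~\ref{lem:light}(c), and the formula holds with no error. Otherwise $v$ is smooth and $\sup|\nabla v|<1$. The bounded function $h=v-a\cdot x$ then solves a uniformly elliptic equation in divergence form with right-hand side $\varepsilon\Div Z$. Caccioppoli's inequality in the plane gives $\nabla h\in L^2$, and a cutoff allows us to use $h$ as a test function.

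Put $W=(1-|\nabla v|^2)^{-1/2}$ and $N=(\nabla v,1/W)\in\mathbb S^2$, and define $W_a$ and $N_a$ likewise from $a$. The identity in~\cite[Lemma~2.7]{DMN} gives
\[\frac12\int(W+W_a)|N-N_a|^2=\int(W\nabla v-W_aa)\cdot\nabla h=\varepsilon\int Z\cdot\nabla h\leq C\varepsilon\|N-N_a\|_{L^2},\]
where $C$ depends only on $Z$. It follows that
\begin{equation}\label{eqn:energy}
\|\nabla h\|_{L^2}\leq C\varepsilon,\qquad\int W|N-N_a|^2\leq\frac{C\varepsilon^2}{W_a}.
\end{equation}
It suffices to prove the expansion along sequences such that $\varepsilon\to0$ and $a$ converges. We distinguish two cases.

\smallskip
\emph{Case 1: $|a|\to1$.} Over $B_1$, the function $v$ is the flux potential of a minimal graph $\Sigma\subset\R^3$ with area element $W$ and Gauss map $N$, up to a fixed rotation. The slope $s(x)$ of $\nabla v(x)$ is the stereographic projection of $N$. Thus $|s(x)-s_\infty(v)|^2$ is subharmonic on $\Sigma$, and it is at most $|N-N_a|^2$. The mean value inequality on minimal surfaces~\cite[Ch.~1]{CM}, in the unit ball of $\R^3$ centered at the point of $\Sigma$ over the origin, yields
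\[|s_0(v)-s_\infty(v)|^2\leq\frac1\pi\int_{B_1}W|N-N_a|^2\leq\frac{C\varepsilon^2}{W_a}=o(\varepsilon^2).\]
This is the desired expansion, because $q(s_\infty(v))\to0$.

\smallskip
\emph{Case 2: the limit, still denoted by $a$, has $|a|<1$.} By~\eqref{eqn:energy}, $v\to a\cdot x$, and the convergence is smooth by Theorem~\ref{thm:regularity}. By~\eqref{eqn:energy} and interior estimates, $h/\varepsilon$ subconverges smoothly to a function $h_0$ with $\nabla h_0\in L^2$ and
\[\Div(A\nabla h_0)=f,\qquad A=W_a(\mathrm{Id}+W_a^2\,a\otimes a).\]
This operator has fundamental solution $(4\pi W_a^2)^{-1}\log(|x|^2-(a\cdot x)^2)$. By Liouville's theorem, $h_0$ is its convolution with $f$ up to a constant. Writing $y=re$ with $e=e^{i\theta}$, we get
\[\nabla h_0(0)=-\frac1{2\pi}\iint\frac{1-|a|^2}{1-(a\cdot e)^2}\,\big(e-(a\cdot e)a\big)f\,\df r\,\df\theta.\]
Let $s$ be the slope of $a$. The fraction in the integrand equals $q^2/|1-\overline e^2s^2|^2$, and the differential of $a\mapsto s$ sends $e-(a\cdot e)a$ to $\frac12e(1-\overline e^2s^2)$. Therefore,
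\[\frac{s_0(v)-s_\infty(v)}{\varepsilon}\longrightarrow-\frac{q^2}{4\pi}\iint\frac{e^{i\theta}f}{1-e^{2i\theta}\overline s^2}\,\df r\,\df\theta=c\,q^2\,\overline s^{\,m-1},\]
as one sees by expanding the geometric series.
\end{proof}

\begin{definition}
A continuous map $\Phi:\overline\D\to\overline\D$ is \emph{realizable} if, for every $\delta>0$, there is a $\delta$-small block $(0,\zeta)$ such that $|s'-\Phi(s)|<\delta$ for all $(s,s')\in T(0,\zeta)$.
\end{definition}

Uniform limits of realizable maps are realizable, and so are compositions by Lemma~\ref{lem:composition}. Given $h\in\mathcal C^\infty(\overline\D)$, let $X_h=q^2(-h_{s_2},h_{s_1})$. Up to a constant factor, this is the Hamiltonian vector field of $h$ for the hyperbolic area form. It is smooth on $\overline\D$ and vanishes on $\partial\D$. We now generate all these fields by Lie brackets, in the manner of geometric control theory.

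\begin{proposition}\label{prop:realizable}
For every $h\in\mathcal C^\infty(\overline\D)$, the flow of $X_h$ is realizable at all times.
\end{proposition}

\begin{proof}
Let $\mathcal H$ be the set of functions with this property. By the product formulas for the flows of a sum and of a commutator, $\mathcal H$ is a Lie algebra for the bracket $\{h,k\}=X_h(k)$. By Gronwall's lemma, $h\in\mathcal H$ whenever $X_h$ is a uniform limit of fields $X_{h_j}$ with $h_j\in\mathcal H$.

The fields $c\,q^2\overline s^{\,m-1}$ in Proposition~\ref{prop:first-order} are exactly the fields $X_h$ with $h=\re(c's^m)$, $m$ odd and $c'\in\C$. Given $t>0$, place $n$ copies of the block $(0,\frac tn\zeta)$ at widely separated scales. By Lemma~\ref{lem:composition}, the transfer relation of the sum is as close as we wish to the result of $n$ Euler steps for $X_h$, each with error $o(1/n)$. Letting $n\to\infty$, and replacing $h$ with $-h$ for negative times, we get $\re(cs^m)\in\mathcal H$ for all odd $m$ and $c\in\C$.

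In particular, $q^2=\{s_1,s_2\}\in\mathcal H$. Since $X_{q^2}=-4q^3\partial_\theta$, where $\theta=\arg s$, repeated brackets give $q^{3j}\re(cs^m)\in\mathcal H$ for all $j\geq0$. A smooth function $\varphi(q)$ that vanishes near $q=0$ is a $\mathcal C^1$-limit of polynomials in $q^3$, so $\varphi(q)\re(cs^m)\in\mathcal H$. Every polynomial that is odd under $s\mapsto-s$ is a sum of terms $|s|^{2j}\re(cs^m)$ with $m$ odd. By approximation, $\mathcal H$ contains all odd functions in $\mathcal C_c^\infty(\D)$.

If $h\in\mathcal C_c^\infty(\D)$ is even and $\int hq^{-2}=0$, then $hq^{-2}=\partial_{s_1}k_1+\partial_{s_2}k_2$ for some $k_1,k_2\in\mathcal C_c^\infty(\D)$, which can be replaced with their odd parts. Thus $h=\{s_1,k_2\}-\{s_2,k_1\}\in\mathcal H$. Hence $\mathcal H$ contains all $h\in\mathcal C_c^\infty(\D)$ with $\int hq^{-2}=0$.

Finally, let $h\in\mathcal C^\infty(\overline\D)$. Take a smooth nondecreasing $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Put $h_\eta=\chi(q/\eta)h-c_\eta\chi'(q/\eta)$, where the constant $c_\eta$ makes $\int h_\eta q^{-2}=0$. These constants are bounded as $\eta\to0$, since $\int\chi(q/\eta)hq^{-2}=O(1/\eta)$ and $\int\chi'(q/\eta)q^{-2}$ is a positive multiple of $1/\eta$. So $|X_{h_\eta}-X_h|\leq C\eta$, and $h\in\mathcal H$.
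\end{proof}

\section{A Killing submersion without entire minimal graphs}\label{sec:counter}

We can now state the main theorem.

\begin{theorem}\label{thm:counterexample}
Given $\varepsilon>0$ and $k\in\N$, there are a smooth function $w\geq0$ and a smooth $1$-form $\zeta$ on $\R^2$, both vanishing on the unit disk, with the following properties.
\begin{enumerate}[label=\emph{(\alph*)}]
\item The quantity $|x|^j(|D^jw|+|D^j\zeta|)$ is at most $\varepsilon$ for $0\leq j\leq k$, and it tends to zero at infinity for every $j\geq0$.
\item The Killing submersion $\big(\R^3,e^{2w}|\df x|^2+(\df z-\zeta)^2\big)\to\big(\R^2,e^{2w}|\df x|^2\big)$ has no entire minimal graph.
\end{enumerate}
\end{theorem}

The proof uses a continuous function $I$ on $\overline\D$ and a set $\Theta\subset\partial\D$ that meets each level set of $I$ exactly once. Our blocks will almost preserve $I$, and they will push slopes along the level sets of $I$ towards $\Theta$. The set $\Theta$ has to be symmetric, because Lemma~\ref{lem:wall} does not distinguish between opposite directions.

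\subsection{A symmetric set of directions}
Let $\ell:[-1,1]\to[-1,1]$ be the continuous nondecreasing function
\[\ell(\xi)=\begin{cases}2\xi+1&\text{if }-1\leq\xi\leq-\frac12,\\0&\text{if }-\frac12\leq\xi\leq0,\\\xi&\text{if }0\leq\xi\leq1.\end{cases}\]
Write the points of $\overline\D$ as $s=\xi+i(2y-1)\sqrt{1-\xi^2}$ with $y\in[0,1]$, and define the continuous function
\[I(s)=(1-y)\,\xi+y\,\ell(\xi).\]
It takes the values $\pm1$ only at $s=\pm1$. The upper semicircle is parametrized by $p(\xi)=\xi+i\sqrt{1-\xi^2}$, and we have $I(p(\xi))=\ell(\xi)$ and $I(-p(\xi))=-\xi$.

Put $c_j=1-2^{-j}$ for $j\geq0$, so that $\ell(-c_j)=-c_{j-1}$ for $j\geq1$. Define
\[P=\big((0,1)-\{c_j:j\geq1\}\big)\cup\{-c_j:j\geq1\},\qquad\Theta=\{\pm1\}\cup p(P)\cup(-p(P)).\]

\begin{lemma}\label{lem:bijection}
The restriction $I:\Theta\to[-1,1]$ is a bijection.
\end{lemma}

\begin{proof}
The function $I$ maps $p(P)$ bijectively onto $\big((0,1)-\{c_j:j\geq1\}\big)\cup\{-c_j:j\geq0\}$. It maps $-p(P)$ bijectively onto $\big((-1,0)-\{-c_j:j\geq1\}\big)\cup\{c_j:j\geq1\}$. These two sets form a partition of $(-1,1)$.
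\end{proof}

Write $P$ as an increasing union of compact sets $P_n$, $n\geq1$, all containing $-\frac12$. Then $\Theta$ is the increasing union of the compact symmetric sets $\Theta_n=\{\pm1\}\cup p(P_n)\cup(-p(P_n))$.

\begin{proposition}\label{prop:sweep}
Given $n\geq1$ and $\varepsilon>0$, there are $\eta>0$ and an $\varepsilon$-small block $\cc=(w,\zeta)$ such that $w(x)=0$ whenever $x/|x|$ lies in some neighborhood of $\Theta_n$, and all $(s,s')\in T(\cc)$ satisfy:
\begin{enumerate}[label=\emph{(\arabic*)}]
\item $|I(s')-I(s)|<\varepsilon$;
\item if $\theta\in\Theta_n$ and $|I(s)-I(\theta)|\leq3\eta$, then $|s'-\theta|<\varepsilon$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Theta^\pm=\pm p(P_n)$ and $\theta_0=p(-\frac12)$. The point $\theta_0$ is isolated in $\Theta^+$, and $I(\theta_0)=0$. By Lemma~\ref{lem:bijection}, the compact sets $\{0\}$, $I(\Theta^+-\{\theta_0\})$, $I(\Theta^-)$ and $\{\pm1\}$ are pairwise disjoint. Fix $\delta>0$, small in terms of $\varepsilon$, such that their mutual distances exceed $20\delta$. Put $\eta=\delta/3$, and let $\Lambda^\pm$ be the closed $3\delta$-neighborhood of $I(\Theta^\pm)$.

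\smallskip
\emph{Step 1: the metric.} Consider the closed symmetric neighborhood of $\Theta_n$ given by
\[F=\big\{\pm p(\xi):\xi\in[-1,1],\ \operatorname{dist}(\xi,P_n\cup\{\pm1\})\leq\tfrac\delta2\big\}.\]
Lemma~\ref{lem:wall} gives an $\varepsilon$-small block $\mathfrak w$ such that $|I(s'')-I(s)|\leq\delta$ for all $(s,s'')\in T(\mathfrak w)$, and the compact set $Q$ of all the second components $s''$ satisfies $Q\cap\partial\D\subset F$.

\smallskip
\emph{Step 2: the Hamiltonian.} Choose a smooth function $\beta$ on $[-1,1]$ with $\beta'>0$ and $|\beta-\ell|\leq\delta$, which is the identity near $\pm1$. Then $h=(1-y)\xi+y\beta(\xi)$ is smooth on $\overline\D$, and $|h-I|\leq\delta$. Since $\partial_\xi h>0$, each level set $\{h=c\}$ with $|c|<1$ is a regular arc from the lower point with abscissa $c$ to the upper point $p(\beta^{-1}(c))$. By the choice of $\delta$, the compact set $Q^+=Q\cap h^{-1}(\Lambda^+)$ misses the lower semicircle, and $Q^-=Q\cap h^{-1}(\Lambda^-)$ misses the upper one.

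We must bend the level arcs whose upper ends lie where $\ell$ is constant. The arc $p([-\frac12+\delta,5\delta])$ is disjoint from $Q$, and $|I|\leq5\delta$ on it. By sliding the boundary along this arc, we get a diffeomorphism $\Psi$ of $\overline\D$, supported in $\{|I|<6\delta\}-Q$, such that
\begin{equation}\label{eqn:slide}
\Psi\big(p([-\tfrac12-2\delta,4\delta])\big)\subset p([-\tfrac12-2\delta,-\tfrac12+2\delta]).
\end{equation}
The function $\tilde h=h\circ\Psi^{-1}$ agrees with $h$ on $Q$ and satisfies $|\tilde h-I|\leq13\delta$. Take a smooth $\chi:\R\to\R$ with $\pm\chi'>0$ on $\Lambda^\pm$, and let $\Phi_t$ be the flow of $X_{\chi\circ\tilde h}$.

This flow preserves $\tilde h$, so $|I\circ\Phi_t-I|\leq26\delta$. On a level arc of $\tilde h$ with value in $\Lambda^+$ (resp.\ $\Lambda^-$), the field has no interior zeros and points towards the upper (resp.\ lower) end. Hence, as $t\to\infty$, each point of $Q^+$ (resp.\ $Q^-$) tends to the upper (resp.\ lower) end of its level arc of $\tilde h$. The convergence is uniform by compactness.

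\smallskip
\emph{Step 3: the limit points.} Let $(s,s'')\in T(\mathfrak w)$ and $s'=\Phi_t(s'')$. Then $|I(s')-I(s)|\leq27\delta$, which gives (1). Suppose that $|I(s)-I(\theta)|\leq\delta$ with $\theta\in\Theta_n$. If $\theta=\pm1$, then $|I(s')\mp1|\leq28\delta$, and this gives (2) because $\delta$ is small.

If $\theta\in\Theta^\pm$, then $|h(s'')-I(\theta)|\leq3\delta$, so $s''\in Q^\pm$. We check that $\lim_{t\to\infty}\Phi_t(s'')$, which lies on the same semicircle as $\theta$, has abscissa within $4\delta$ of $\re\theta$.
\begin{itemize}
\item If $\theta\in\Theta^-$, then the lower end of $\{h=h(s'')\}$ has abscissa $h(s'')$ and is fixed by $\Psi$, while $I(\theta)=\re\theta$.
\item If $\theta\in\Theta^+-\{\theta_0\}$, then the upper end $p(\xi)$ of $\{h=h(s'')\}$ satisfies $|\ell(\xi)-\ell(\re\theta)|\leq4\delta$. Since $|\ell(\re\theta)|>20\delta$, this end is fixed by $\Psi$, and $\ell'\geq1$ between $\xi$ and $\re\theta$.
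\item If $\theta=\theta_0$, then the upper end $p(\xi)$ satisfies $|\ell(\xi)|\leq4\delta$. So $\xi\in[-\frac12-2\delta,4\delta]$, and~\eqref{eqn:slide} applies.
\end{itemize}
Thus, for a fixed large $t$, properties (1) and (2) hold on the compact set $\{(s,\Phi_t(s'')):(s,s'')\in T(\mathfrak w)\}$. They are open conditions on the pair $(s,s')$. By Proposition~\ref{prop:realizable} and Lemma~\ref{lem:composition}, they hold on $T(\cc)$ for $\cc=(0,\zeta)+\mathfrak w_\lambda$, where $(0,\zeta)$ is an $\varepsilon$-small block that realizes $\Phi_t$ accurately enough and $\lambda$ is large.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:counterexample}}
We can assume that $\varepsilon\leq1/(k+2)$. We will construct blocks $\bb_n=(w_n,\zeta_n)$ supported in $B_{r_n}$, starting with $\bb_1=0$ and $r_1=1$. For $\theta\in\Theta_m$, consider the straight line $L_{m,\theta}=ir_m\theta+\R\theta$ and the quantity
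\[\Delta_{m,\theta}(v)=1-v(ir_m\theta+\theta)+v(ir_m\theta).\]
We will keep the property that $L_{m,\theta}\subset\{w_n=0\}$ for all $m\leq n$ and $\theta\in\Theta_m$. It is automatic for $m=n$, since $L_{n,\theta}$ does not meet $B_{r_n}$.

Assume that $\bb_n$ and positive numbers $\eta_1,\ldots,\eta_{n-1}$ have been chosen. If $v\in\Sol(\bb_n)$ and $s_\infty(v)=\theta\in\Theta_m$ with $m\leq n$, then $\Delta_{m,\theta}(v)=0$ by Lemma~\ref{lem:light}(c). By compactness, there is $\varepsilon_n>0$ such that, for all $v\in\Sol(\bb_n)$, $m\leq n$ and $\theta\in\Theta_m$,
\begin{equation}\label{eqn:defect}
|s_\infty(v)-\theta|\leq\varepsilon_n\quad\Longrightarrow\quad\Delta_{m,\theta}(v)\leq2^{-n}.
\end{equation}
We also require that $\varepsilon_n\leq2^{-n}\min\{\varepsilon,\eta_1,\ldots,\eta_{n-1}\}$. Proposition~\ref{prop:sweep}, applied to $n$ and $\varepsilon_n$, gives $\eta_n>0$ and a block $\cc$. We put $\bb_{n+1}=\bb_n+\cc_\lambda$, with $\lambda$ so large that the following conditions hold.
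\begin{enumerate}[label=(\Alph*)]
\item $w_{n+1}=0$ on $L_{m,\theta}$ for all $m\leq n$ and $\theta\in\Theta_m$. This is possible because $x/|x|\to\pm\theta\in\Theta_n$ along the ends of these lines, uniformly in $\theta$.
\item The block $\cc_\lambda$ vanishes on a ball $B_R$ with $R>r_n+1$, and every weak solution for $\bb_n$ in $B_R$ that vanishes at the origin is within $2^{-n}$ on $B_{r_n+1}$ of an element of $\Sol(\bb_n)$. This is possible by Lemma~\ref{lem:basic}(b).
\item For each $v'\in\Sol(\bb_{n+1})$ there is $v\in\Sol(\bb_n)$ such that
\begin{gather}
|v'-v|\leq2^{-n}\text{ on }B_{r_n+1},\qquad|I(s_\infty(v'))-I(s_\infty(v))|\leq\varepsilon_n,\label{eqn:C1}\\
\theta\in\Theta_n\text{ and }|I(s_\infty(v'))-I(\theta)|<2\eta_n\quad\Longrightarrow\quad|s_\infty(v)-\theta|\leq\varepsilon_n.\label{eqn:C2}
\end{gather}
This is possible by Lemma~\ref{lem:composition} and Proposition~\ref{prop:sweep}.
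\end{enumerate}
We then choose $r_{n+1}>R$ such that $\bb_{n+1}$ is supported in $B_{r_{n+1}}$.

The blocks $\bb_n$ are eventually constant on compact sets. Their limit $(w,\zeta)$ is a sum of $\varepsilon_n$-small blocks with disjoint supports, so it satisfies (a). Moreover, $w$ vanishes on all the lines $L_{m,\theta}$.

Assume by contradiction that there is an entire minimal graph, and let $v$ be its flux potential with $v(0)=0$. For each $N$, condition (B) gives an element of $\Sol(\bb_N)$ within $2^{-N}$ of $v$ on $B_{r_N+1}$. Starting from it, condition (C) gives elements of $\Sol(\bb_{N-1}),\ldots,\Sol(\bb_1)$. Conditions~\eqref{eqn:C1} and~\eqref{eqn:C2} are closed. Hence a diagonal argument as $N\to\infty$ produces $v_n\in\Sol(\bb_n)$, for all $n$, such that each pair $(v_{n+1},v_n)$ satisfies~\eqref{eqn:C1} and~\eqref{eqn:C2}, and
\begin{equation}\label{eqn:close}
|v_n-v|\leq2^{1-n}\quad\text{on }B_{r_n+1}.
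\end{equation}

By~\eqref{eqn:C1}, the numbers $I(s_\infty(v_n))$ converge to some $I_*\in[-1,1]$, and
\[|I(s_\infty(v_{n+1}))-I_*|\leq\sum_{j>n}\varepsilon_j\leq\eta_n.\]
By Lemma~\ref{lem:bijection}, $I_*=I(\theta)$ for some $m$ and some $\theta\in\Theta_m$. So~\eqref{eqn:C2} gives $|s_\infty(v_n)-\theta|\leq\varepsilon_n$ for all $n\geq m$. Now~\eqref{eqn:defect} and~\eqref{eqn:close} yield $\Delta_{m,\theta}(v)\leq2^{-n}+2^{2-n}$ for all $n\geq m$, whence $\Delta_{m,\theta}(v)\leq0$. However, $w=0$ on $L_{m,\theta}$, so $|\nabla v|<1$ along this line and $\Delta_{m,\theta}(v)>0$. This contradiction proves (b).\qed

\section{Further remarks}\label{sec:remarks}

\subsection{The geometry of the examples}
The spaces in Theorem~\ref{thm:counterexample} are complete and have a unit Killing field. Their bundle curvature is $o(|x|^{-1})$, and their sectional curvature is $o(|x|^{-2})$. Each step of the construction changes $w$ on a single annulus whose radii have ratio $2$, so the total absolute curvature of the base is
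\[\int_{\R^2}|\Delta w|\leq C\sum_n\varepsilon_n\leq C\varepsilon.\]
Therefore, the curvature hypotheses in Theorem~\ref{thm:existence} cannot be replaced with bounded geometry or with small total curvature. In Lorentzian terms, the product $(\R^2\times\R,e^{2w}|\df x|^2-\df t^2)$ has no entire spacelike graph with mean curvature $\tau$, which disproves the conjecture attached to~\cite[Question~6.1]{Man}.

Both $w$ and $\zeta$ are needed. If $\zeta$ is replaced with zero, then the horizontal slices are minimal. If $w$ is replaced with zero, then Corollary~\ref{coro:flat} applies. On the other hand, Theorem~\ref{thm:existence}(c) shows that the examples do contain complete minimal graphs over arbitrarily large domains.

\subsection{Open cases}
We have not characterized the bases over which every bundle curvature admits an entire minimal graph. In particular, we do not know whether the condition $K\leq-k^2<0$ in Theorem~\ref{thm:existence}(b) can be relaxed to $K\leq0$.

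\end{document}
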